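\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The isomorphism problem for two group functors]{On the isomorphism problem for two group functors extending Schur multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
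Dietrich and Moravec (2019) compared Liedtke's group $\tilde K(G,3)$ with the group $\tau(G)$ that underlies the non-abelian exterior square of a finite group $G$. They conjectured that the two can be isomorphic only if some automorphism of $G$ inverts $G/G'$. We prove this conjecture for all finite groups. We also extend their sufficient condition for $\tau(G)\cong\tilde K(G,3)$ and prove a necessary condition of the same form. This leads to a classification of the groups with $\tau(G)\cong\tilde K(G,3)$ when $Z(G)$ or $G/G'$ has odd order, and when $G$ is abelian.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The fundamental group of the Galois closure of a generic projection is a useful invariant of an embedded complex surface. To describe large quotients of such groups, Liedtke \cite{Lie08,Lie10} attached to a group $G$ a subgroup $K(G,n)$ of $G^n$, and a central extension $\tilde K(G,n)$ of $K(G,n)$ with kernel $H_2(G,\Z)$. Dietrich and Moravec \cite{DM} observed that $\tilde K(G,3)$ closely resembles a group $\tau(G)$ of the same order, which comes from Rocco's approach \cite{Roc91} to the non-abelian tensor and exterior squares of Brown and Loday \cite{BL87}.

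An automorphism of $G$ is an \emph{AI-automorphism} if it inverts $G/G'$. By \cite[Theorem 4.3]{DM}, such an automorphism makes $K(G,3)$ a central quotient of $\tau(G)$. By \cite[Theorem 5.1]{DM}, we have $\tau(G)\cong\tilde K(G,3)$ if it also lifts to an automorphism of a Schur cover that inverts the multiplier; we then call it \emph{strong}. In the other direction, it is conjectured in \cite[Remark 5.2c)]{DM} that $\tau(G)\cong\tilde K(G,3)$ forces $G$ to have an AI-automorphism. This is verified there for groups with cyclic Sylow subgroups, for extra-special groups of order $p^3$, and, by computer, for groups of cubefree order at most $100$. We know of no later progress.

The purpose of this paper is to prove the conjecture, and to find out how far \cite[Theorem~5.1]{DM} is from an equivalence.

In Section \ref{sec:prelim}, we describe both functors by one construction and reduce to groups without certain direct decompositions. An isomorphism $\tau(G)\cong\tilde K(H,3)$ makes $\Sym_3$ act on $\tau(G)$. In Sections \ref{sec:top} and \ref{sec:deep}, we study this action on the abelianisation and on the nilpotent residual. In Section \ref{sec:AI}, we deduce a stronger form of the conjecture (Theorem \ref{thm:AI}):
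\begin{quote}
\emph{If $G$ and $H$ are finite groups with $\tau(G)\cong\tilde K(H,3)$, then $G$ has an AI-automorphism.}
\end{quote}
We also show that it is not enough to assume that $K(G,3)$ is a central quotient of $\tau(G)$.

In Section \ref{sec:crit}, we prove that $\tau(G)\cong\tilde K(G,3)$ always yields an automorphism $\alpha$ and a homomorphism $\beta\colon G\to Z_2(G)$ with
\[1+\alpha^*+\beta^*=0\]
on second cohomology, and we construct isomorphisms from such pairs (Theorem \ref{thm:pair}). The theorem of Dietrich and Moravec is the case where $\beta$ is trivial.

In Section \ref{sec:class}, we classify the groups with $\tau(G)\cong\tilde K(G,3)$ when $|Z(G)|$ or $|G/G'|$ is odd (Theorem \ref{thm:class}): up to explicit nilpotent direct factors, they are the groups with a strong AI-automorphism. We also settle all abelian groups and all extra-special groups of odd order, which were partly treated in \cite{DM}. For non-abelian $G$ with both $|Z(G)|$ and $|G/G'|$ even, we do not know in general whether the necessary condition of Theorem \ref{thm:pair} is sufficient.

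\section{Definitions and preliminary results}\label{sec:prelim}

\noindent
The groups under consideration are finite; the letter $J$ denotes an arbitrary abelian group, used as a trivial module. Maps are written on the left, and commutators $[x,y]=x^{-1}x^y$ are left-normed. We write $X^\ab=X/X'$ and $W(X)=X'/\gamma_3(X)$ additively. Commutation induces an epimorphism $\Lambda^2X^\ab\to W(X)$ whose kernel is the image of $H_2(X,\Z)$. For $R\unlhd X$, let $R^\circ$ be the last term of the series $R\geq[R,X]\geq[R,X,X]\geq\cdots$. Thus $X^\circ$ is the nilpotent residual, and $R$ is hypercentral if and only if $R^\circ=1$.

We use the Krull--Remak--Schmidt Theorem and the following standard facts, see \cite{Rob82,Khu}.
\begin{itemize}
\item[(F1)] If $e$ is an endomorphism of $X$, then $X=\ker e^n\rtimes e^n(X)$ for large $n$.
\item[(F2)] A homomorphism $X\to Y$ is onto if it maps $X^\ab$ onto $Y^\ab$ and $X^\circ$ onto $Y^\circ$.
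\item[(F3)] Hypercentral $p$-elements of $X$ centralise $O^p(X)$. In particular, $[Z_\infty(X),X^\circ]=1$.
\item[(F4)] A $p$-group $P$ of odd order and class at most $2$ is a Lie ring under the Baer correspondence. It has an AI-automorphism if and only if $P'$ has an additive complement $P_1$. Indeed, a suitable odd power of an AI-automorphism squares to $1$, and its $(-1)$-eigenspace is a complement. Conversely, $\zeta\oplus\zeta^2$ is an automorphism of $P_1\oplus P'$ for every $p$-adic unit $\zeta$.
\end{itemize}

\subsection{A common description of $\tau$ and $\tilde K$}
Recall that $K(X,3)=\{(x,y,z)\in X^3: xyz\in X'\}$. Let $\hat X$ be a Schur cover with $\hat X/M=X$, and denote lifts to $\hat X$ by hats. For $\eps=\pm1$ put
\[\Gamma_\eps(X)=\{(x,y,z)\in\hat X^3: xyz^\eps\in\hat X'\}/M_\eps,\qquad M_\eps=\{(a,b,c)\in M^3: abc^\eps=1\}.\]
Since $\hat X'\cong X\wedge X$ by \cite{BJR}, this group has order $|X|^2|X\wedge X|$. By \cite[Theorem 3.2]{Lie08}, we have $\tilde K(X,3)\cong\Gamma_1(X)$; the reader may take this as the definition. As noted in \cite[Section 2]{Lie08}, this group is functorial in $X$, and $\Sym_3$ acts on it by permuting the coordinates.

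The group $\tau(X)$ is generated by two copies $i_1(X)$ and $i_2(X)$ of $X$, subject to
\begin{equation}\label{eq:tau}
[i_1x,i_2x]=1,\qquad [i_1x,i_2y]^{i_1z}=[i_1(x^z),i_2(y^z)]=[i_1x,i_2y]^{i_2z}\qquad(x,y,z\in X).
\end{equation}
It has order $|X|^2|X\wedge X|$, see \cite[Lemma 3.1]{DM}. The elements $i_1x=(\hat x,1,\hat x)$ and $i_2x=(1,\hat x,\hat x)$ generate $\Gamma_{-1}(X)$ and satisfy \eqref{eq:tau}. We can therefore identify $\tau(X)=\Gamma_{-1}(X)$; compare \cite[Lemma 4.5 and Theorem 5.1b)]{DM}. Let $w\in\Aut(\tau(X))$ interchange the first two coordinates.

In the next two lemmas, $\Gamma=\Gamma_\eps(X)$ and $\{k,l,m\}=\{1,2,3\}$. Let $q_k\colon\Gamma\to X$ be the $k$-th projection, $L_k$ its kernel, and $N_k$ the copy of $\hat X'$ in the $k$-th coordinate. For $\xi,\eta\in\Gamma^\ab$ we write $\xi\perp\eta$ if $[\xi,\eta]=0$ in $W(\Gamma)$.

\begin{lemma}\label{lem:basic}
The following hold.
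\begin{itemize}
\item[a)] The map $(q_k,q_l)$ induces $\Gamma^\ab\cong(X^\ab)^2$. We have $[L_k,L_l]=N_m$, $[N_k,L_k]=1$, $[L_k,\Gamma]=N_lN_m$, and $[L_k,\Gamma,\Gamma]=L_k\cap\gamma_3(\Gamma)$.
\item[b)] If $f\colon\Gamma\to Y$ is a homomorphism with $f(L_l)=f(L_m)=Y$, then $f(L_k)\leq Z_2(Y)$.
\item[c)] The maps $q_k^*\colon H^2(X,J)\to H^2(\Gamma,J)$ are injective, their images intersect pairwise trivially, and $q_1^*+q_2^*+\eps q_3^*=0$.
\item[d)] We have $\xi\perp\eta$ if and only if $[q_k\xi,q_k\eta]=0$ in $W(X)$ for all $k$, and
\[q_1\xi\wedge q_1\eta+q_2\xi\wedge q_2\eta+\eps\, q_3\xi\wedge q_3\eta=0\quad\text{in }\Lambda^2X^\ab.\]
\end{itemize}
\end{lemma}
\begin{proof}
a) The elements of $L_k$ are represented by the triples with $k$-th entry $1$, and these project onto $\hat X$ in each of the other coordinates. This gives the first three commutator formulas and $\Gamma'=N_1N_2N_3$, hence the description of $\Gamma^\ab$. It follows that $\gamma_3(\Gamma)$ is the image of $\gamma_3(\hat X)^3$. The last formula holds since an entry in $M\cap\gamma_3(\hat X)$ can be moved to another coordinate modulo $M_\eps$.

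b) This follows from $[L_k,L_l,L_m]=[N_m,L_m]=1$.

c) Suppose $q_k^*\omega+q_l^*\omega'=0$, and let $E$ be the central extension of $X^2=\Gamma/N_m$ with class ${\rm pr}_1^*\omega+{\rm pr}_2^*\omega'$. Then $\Gamma\to X^2$ lifts to $\Gamma\to E$. The preimages in $E$ of the two factors commute, so the lift kills $[L_k,L_l]=N_m$. Thus $E$ splits and $\omega=\omega'=0$.

Let $\omega_0\in H^2(X,M)$ be the class of $\hat X$. By the Universal Coefficient Theorem, $H^2(X,J)$ is generated by $\Ext(X^\ab,J)$ and the images of $\omega_0$ under homomorphisms $M\to J$. The stated relation holds on $\Ext(X^\ab,J)$ because $q_1+q_2+\eps q_3=0$ on $\Gamma^\ab$. The extension $\hat X^3/M_\eps\to X^3$ has class $({\rm pr}_1^*+{\rm pr}_2^*+\eps\,{\rm pr}_3^*)\omega_0$ and contains $\Gamma$, so the relation also holds for $\omega_0$.

d) We have $W(\hat X)\cong\Lambda^2X^\ab$ via $[\hat x,\hat y]\mapsto x\wedge y$, and $W(\Gamma)$ is the quotient of $W(\hat X)^3$ by the image of $M_\eps$.
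\end{proof}

\subsection{Direct decompositions}
We call a direct decomposition \emph{coprime} if the abelianisations of the factors have pairwise coprime orders. In this case a product of Schur covers is a Schur cover, so $\Gamma_\eps$ respects the decomposition. A group is \emph{connected} if it is not perfect and has no coprime decomposition into two nontrivial factors. In particular, a connected group has no nontrivial perfect direct factor.

\begin{lemma}\label{lem:conn}
If $X$ is connected, then so is $\Gamma$.
\end{lemma}
\begin{proof}
Suppose $\Gamma=\Delta_0\times\Delta_1$ is a coprime decomposition with nontrivial factors. Since $\Gamma$ is not perfect, we may assume that $\Delta_1$ is not perfect. If $\Delta_0$ is perfect, choose $k$ with $q_k(\Delta_0)\ne1$; otherwise let $k$ be arbitrary. Put $Y_i=q_k(\Delta_i)$ and $Z=Y_0\cap Y_1\leq Z(X)$, and let $\pi\colon X\to X/Y_1=Y_0/Z$ be the natural map.

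The map $\pi q_k$ lifts to $Y_0$ by way of $\Gamma\to\Delta_0\to Y_0$. As $q_k^*$ is injective on $H^2(X,Z)$, also $\pi$ has a lift $\lambda\colon X\to Y_0$. Every $x^{-1}\lambda(x)$ lies in $Y_1$ and so centralises $Y_0$. Hence $\lambda$ commutes with inner automorphisms, is the identity on $Y_0'$, and projects $X^\ab$ onto the image of $Y_0$, which is a Hall subgroup. By (F1), we get a coprime decomposition $X=\ker\lambda^n\times\lambda^n(X)$ with nontrivial factors, a contradiction.
\end{proof}

Every group has a coprime decomposition $G=G_0\times G_1\times\cdots\times G_r$ with $G_0$ perfect and $G_1,\ldots,G_r$ connected. By Krull--Remak--Schmidt, the factors are unique up to isomorphism, and they are distinguished by the primes dividing $|G_i^\ab|$. Lemma \ref{lem:conn} therefore implies the following.

\begin{corollary}\label{cor:red}
If $\tau(G)\cong\tilde K(H,3)$, then $H=H_0\times\cdots\times H_r$ with $\tau(G_i)\cong\tilde K(H_i,3)$ for all $i$. If $H=G$, then we can take $H_i=G_i$.
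\end{corollary}

\subsection{Inversion pairs}
An \emph{inversion pair} of $G$ consists of $\alpha\in\Aut(G)$ and a homomorphism $\beta\colon G\to Z_2(G)$ such that $[x,\beta x]=1$ for all $x\in G$, the map $1-\beta$ is bijective on $G^\ab$, and
\begin{equation}\label{eq:pair}
1+\alpha^*+\beta^*=0\quad\text{on $H^2(G,J)$ for all $J$}.
\end{equation}
The choices $J=\Z$ and $J=\mathbb{Q}/\Z$ show that $1+\alpha+\beta$ then vanishes on $G^\ab$ and on $H_2(G,\Z)$. If $\beta$ is trivial, then \eqref{eq:pair} says that $\alpha$ inverts $G^\ab$ and $\alpha^*\omega_0=-\omega_0$, that is, $\alpha$ is a strong AI-automorphism. Inversion pairs of the factors of a coprime decomposition combine to an inversion pair of the product.

\begin{example}\label{ex:pair}
Let $G=G_0\times C$, where $G_0$ has a strong AI-automorphism $\alpha_0$ and $C$ is cyclic of order prime to $3$. Put $\alpha(g,c)=(\alpha_0g,c)$ and $\beta(g,c)=(1,c^{-2})$. On the three summands of
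\[H^2(G,J)=H^2(G_0,J)\oplus\Ext(C,J)\oplus\Hom(G_0^\ab\otimes C,J)\]
the pair $(\alpha^*,\beta^*)$ acts as $(-1,0)$, $(1,-2)$, and $(-1,0)$, respectively. So $(\alpha,\beta)$ is an inversion pair, and $\beta(G)$ is central.
\end{example}

\section{The action on the abelianisation}\label{sec:top}

\noindent
We fix an identification $\Gamma=\tau(G)=\tilde K(H,3)$. Let $t_k\colon\Gamma\to G$ and $f_j\colon\Gamma\to H$ be the two sets of projections, with kernels $L_k$ and $\tilde L_j$. Let $s_j\in\Sym_3\leq\Aut(\Gamma)$ be the transposition fixing $j$. For $\phi\in\Aut(\Gamma)$, $k\leq3$, and $l\leq2$ we define
\[\phi_{kl}=t_k\phi i_l\colon G\to G,\qquad \kappa_j=(s_j)_{21},\qquad\kappa_j'=(s_j)_{12},\qquad a_j=f_ji_1\colon G\to H.\]
Composing the identification with $w$ interchanges the roles of $\kappa_j$ and $\kappa_j'$.

Write $A=G^\ab$ and $B=H^\ab$. Let $U\leq\Z^3$ be spanned by $u_1=(0,1,-1)$, $u_2=(-1,0,1)$, and $u_3=(1,-1,0)$; any two of these form a basis. The maps $(t_1,t_2)$ and $(f_1,f_2,f_3)$ identify
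\[\Gamma^\ab=A^2=B\otimes U.\]
By Lemma \ref{lem:basic}d), we have $b\otimes u\perp b\otimes u'$ for all $b\in B$ and $u,u'\in U$, and
\begin{equation}\label{eq:perp}
(x,y)\perp(x',y')\iff [x,x']=[y,y']=0\ \text{ and }\ x\wedge y'=x'\wedge y.
\end{equation}

We need a cancellation rule. An identity $\Psi(b,b)=0$ with $\Psi$ bilinear on $B$ remains valid for $b\in B[T]$ after extending scalars to the polynomial ring $\Z[T]$. Moreover, if $\Phi\colon B\times B\to Y$ is bilinear and $\exp Y$ divides $\exp B$, then
\begin{equation}\label{eq:cancel}
b\otimes\Phi(b,b)=0\text{ for all }b\in B[T]\quad\Longrightarrow\quad\Phi(b,b)=0\text{ for all }b\in B.
\end{equation}
To see this, choose $\pi\colon B\to\Z/\exp B$ and $b_0\in B$ with $\pi(b_0)=1$. For $b\in B$, the monic polynomial $T+\pi(b)$ annihilates $\Phi(Tb_0+b,Tb_0+b)\in Y[T]$, which is therefore zero.

\begin{lemma}\label{lem:perp}
For all $b\in B$ and all $j$ we have $b\otimes u_j\perp i_1t_2(b\otimes u_j)$.
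\end{lemma}
\begin{proof}
Write $b\otimes u_j=(x,y)$ and $b\otimes u_k=(x',y')$ with $k\ne j$. The three identities in \eqref{eq:perp} hold for all $b\in B[T]$. Apply the maps
\[a\wedge a'\mapsto a\otimes[x,a']-a'\otimes[x,a]\quad\text{and}\quad a\wedge a'\mapsto a'\otimes[a,y]-a\otimes[a',y]\]
to $x\wedge y'=x'\wedge y$. As $[x',y]=[x,y']$, this gives $x\otimes[x,y']=x'\otimes[x,y]$ and $y\otimes[x,y']=y'\otimes[x,y]$. In other words,
\[b\otimes u_j\otimes[x,y']=b\otimes u_k\otimes[x,y].\]
Hence $b\otimes[x,y]=0$, and $[x,y]=0$ by \eqref{eq:cancel}. Now $(x,y)\perp(y,0)$ by \eqref{eq:perp}.
\end{proof}

\begin{proposition}\label{prop:top}
Let $p$ be a prime dividing $|A|$, let $A_p$ be the Sylow $p$-subgroup of $A$, and put $V=A/pA$ and $\tilde V=B/pB$.
\begin{itemize}
\item[a)] Each $\kappa_j$ and each $\kappa_j'$ is bijective or nilpotent on $V$.
\item[b)] Suppose some $\kappa_j$ is bijective on $V$. Then $i_1x\perp s_ki_1x$ for all $x\in A_p$ and all $k$, and $\kappa_1,\kappa_2,\kappa_3$ act on $V$ as scalars with sum $0$.
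\item[c)] Suppose all $\kappa_j$ and $\kappa_j'$ are nilpotent on $V$. Then $p\ne3$, $A_p\cong(\Z/p^e)^2$ for some $e$, and $W(G)_p=0$. Both $i_1V$ and $i_2V$ have the form $b\otimes U$ with $b\in\tilde V$, and every transposition $s$ satisfies $s_{22}=-s_{11}$ on $A_p$.
\end{itemize}
\end{proposition}
\begin{proof}
We work with $p$-parts throughout. On $\Gamma^\ab$ we have $s_j\xi=\xi-g_j(\xi)\otimes u_j$, where $g_3=f_1-f_2$ and $g_1,g_2$ are defined cyclically. Put $h_j(b)=t_2(b\otimes u_j)$ and $\mu_j=g_ji_1h_j$. Then $\kappa_j=-h_jg_ji_1$.

a) By symmetry it suffices to treat $\kappa_3$. Lemma \ref{lem:perp}, read in $\tilde K(H,3)$, says that
\begin{equation}\label{eq:mu}
[b,a_1h_3b]=[b,a_2h_3b]=0\quad\text{and}\quad b\wedge\mu_3b=0.
\end{equation}
Thus $\mu_3$ is a scalar on $\tilde V$. If this scalar is zero, then $\kappa_3^2=0$ on $V$. Otherwise $h_3$, $g_3i_1$, and $\kappa_3$ are bijective.

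b) Say $\kappa_3$ is bijective. From \eqref{eq:mu} we get $b\otimes[\mu_3b,a_2h_3b]=\mu_3b\otimes[b,a_2h_3b]=0$ for $b\in B[T]$. As $\mu_3=(a_1-a_2)h_3$, the rule \eqref{eq:cancel} yields $[a_1h_3b,a_2h_3b]=0$. Since $h_3$ is onto and $a_1+a_2+a_3=0$, we have $[a_kx,a_lx]=0$ for all $x,k,l$. Now $i_1x\perp s_ki_1x$ by Lemma \ref{lem:basic}d). By \eqref{eq:perp}, this implies $x\wedge\kappa_kx=0$, so $\kappa_k$ is a scalar on $V$. Finally, $s_1+s_2+s_3=0$ on $U$.

c) Here every $\mu_j$ vanishes on $\tilde V$. So for $b\in\tilde V$ we have $i_1h_j(b)=b_j\otimes v_j$ with $b_j\in\tilde V$, where $v_1=(-2,1,1)$, $v_2=(1,-2,1)$, and $v_3=(1,1,-2)$. These elements span $i_1V$. If $p=3$, then $i_1V$, and likewise $i_2V$, lies in $\tilde V\otimes(1,1,1)$; this is absurd. Thus $p\neq3$, and $v_1,v_2$ form a basis of $U/pU$. From $\sum h_j=0$ and $\sum v_j=0$ we get $b_1=b_2=b_3$. Hence $i_1V=\tilde V_1\otimes U$, and likewise $i_2V=\tilde V_2\otimes U$, for nonzero subspaces $\tilde V_1,\tilde V_2$ of $\tilde V$.

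Fix $0\ne c_1\in\tilde V_1$, let $c_2\in\tilde V_2$, and write $(c_1+c_2)\otimes u_1=(x,y)$ and $(c_1+c_2)\otimes u_2=(x',y')$. Then $x,x'$ are linearly independent and do not depend on $c_2$. The equation $x\wedge y'=x'\wedge y$ forces $y,y'\in\langle x,x'\rangle$. Varying $c_2$ gives $V=\langle x,x'\rangle$, so $\dim\tilde V_1=\dim\tilde V_2=1$. As $[x,x']=0$ in $W(G)/pW(G)$, we have $W(G)_p=0$. The endomorphisms $\phi_{11}$ with $\phi\in\Sym_3$ act irreducibly on $V\cong U/pU$, so $A_p$ is homocyclic.

It follows that $W(\Gamma)_p\cong\Lambda^2A_p$ is cyclic. It maps onto $W(H)_p^3$, so $W(H)_p=0$. By Lemma~\ref{lem:basic}d), we now have $\xi\perp s\xi$ for all $\xi=(x,y)\in A_p^2$, that is,
\[x\wedge(s_{21}x+s_{22}y)=(s_{11}x+s_{12}y)\wedge y.\]
As matrices over $\Z/p^e$, therefore, $s_{12}$ and $s_{21}$ are scalar and $s_{22}=\tr(s_{11})-s_{11}$. Then $s_{11}^2=1-s_{12}s_{21}$ is scalar, and so is $\tr(s_{11})s_{11}$ by the Cayley--Hamilton Theorem. But $s_{11}$ is not scalar modulo $p$, so $\tr(s_{11})=0$.
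\end{proof}

\section{The action on the nilpotent residual}\label{sec:deep}

\noindent
In this section $G$ is connected. We allow an identification $\Gamma=\tau(G)=\Gamma_\eps(H)$ with either sign $\eps$, and keep the notation $t_k$, $f_j$, and $\phi_{kl}$.

\subsection{Blocks}
Let $\mathcal L(X)$ be the lattice of normal subgroups $R$ of $X$ with $[R,X]=R$. For $R\in\mathcal L(G)$ with preimage $\hat R\leq\hat G$, let $R(k)\in\mathcal L(\Gamma)$ be the copy of $\hat R^\circ$ in the $k$-th coordinate of $\tau(G)$. Define $S[j]$ for $S\in\mathcal L(H)$ in the same way, using $\Gamma_\eps(H)$.

If $E\in\mathcal L(\Gamma)$ and $R_k=t_k(E)$, then $[E,L_l,L_m]=R_k(k)$ for $\{k,l,m\}=\{1,2,3\}$, and $E=[E,\Gamma,\Gamma]\leq R_1(1)R_2(2)R_3(3)$. So equality holds, and $\mathcal L(\Gamma)\cong\mathcal L(G)^3$. Likewise, $\mathcal L(\Gamma)\cong\mathcal L(H)^3$.

A finite lattice with least element $1$ is in exactly one way the direct product of directly indecomposable intervals $[1,R]$, see \cite[Chapter III, \S8]{Bir}. For $\mathcal L(X)$ we call these $R$ the \emph{blocks} of $X$; their product is $X^\circ$. Every block of $\Gamma$ can thus be written uniquely as $R(k)$ and as $S[j]$, with blocks $R$ of $G$ and $S$ of $H$. In this situation we put $\sigma_R(k)=j$ and $\sigma_S(j)=k$. This defines self-maps $\sigma_R$ and $\sigma_S$ of $\{1,2,3\}$.

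\begin{lemma}\label{lem:block}
If $R(k)=S[j]$ is a block, then $\sigma_R$ and $\sigma_S$ are both constant or are mutually inverse.
\end{lemma}
\begin{proof}
Put $E=R(k)$ and $Q=\Gamma/C_\Gamma(E)$. We first find a class $\omega\in H^2(Q,J)$, for some $J$, whose inflation to $\Gamma$ is nonzero. If $Q$ is not perfect, then any nonzero element of $H^2(Q,\Z)=\Hom(Q,\mathbb{Q}/\Z)$ will do.

Let $Q$ be perfect, and let $F$ be the product of the other blocks of $\Gamma$. Then $(E\cap F)^\circ=1$, so $[E,F]$ is centralised by $\Gamma^\circ=EF$. By the Three Subgroups Lemma, $F'$ centralises $E$. As $\Gamma^\circ$ maps onto $Q$, the image of $F$ is central in $Q$, and so $E$ maps onto $Q$. Thus $\Gamma=EC_\Gamma(E)$, and $E=[E,\Gamma]$ is perfect. Let $\omega$ be the class of the central extension $E\to Q$. If its inflation were zero, then $\Gamma\to Q$ would lift to a homomorphism $\Gamma\to E$, which is the identity on the perfect group $E$. Then $E$ would be a direct factor of $\Gamma$, contrary to Lemma \ref{lem:conn}.

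Write the map $\Gamma\to Q$ as $\pi t_k$ with $\pi\colon G\to Q$. Then $\pi t_l$ has kernel $C_\Gamma(R(l))$ for every $l$, and hence factors through $f_{\sigma_R(l)}$. By Lemma \ref{lem:basic}c), we can choose signs such that the nonzero classes $x_l=\pm t_l^*\pi^*\omega$ satisfy
\[x_1+x_2+x_3=0,\qquad x_l\in{\rm im}\,t_l^*\cap{\rm im}\,f_{\sigma_R(l)}^*.\]
In the same way we find nonzero $y_i\in{\rm im}\,f_i^*\cap{\rm im}\,t_{\sigma_S(i)}^*$ with $y_1+y_2+y_3=0$ and $y_j=x_k$.

The images of the $f_i^*$ intersect pairwise trivially, so if two values of $\sigma_R$ agree, then all three do. Suppose $\sigma_R$ is bijective. Comparing components in $\sum_{l\ne k}x_l=\sum_{i\ne j}y_i$ gives $x_l=y_{\sigma_R(l)}$ for all $l$, and so $\sigma_S\sigma_R=1$. The same arguments apply with $R$ and $S$ interchanged.
\end{proof}

For $\sigma\in\Sym_3$, let $D_\sigma$ be the product of the blocks $R$ of $G$ with $\sigma_R=\sigma$, and $\tilde D_\sigma$ the product of the blocks $S$ of $H$ with $\sigma_S=\sigma^{-1}$. Let $D_{\rm c}$ and $\tilde D_{\rm c}$ be the products of the remaining blocks of $G$ and $H$. Lemma \ref{lem:block} gives
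\begin{equation}\label{eq:D}
D_\sigma(k)=\tilde D_\sigma[\sigma(k)]\quad\text{and}\quad D_{\rm c}(k)=S_k[1]S_k[2]S_k[3],
\end{equation}
where $S_k$ is the product of the blocks $S$ such that $\sigma_S$ has constant value $k$. Note that $\tilde D_{\rm c}=S_1S_2S_3$.

\subsection{Monomial automorphisms}
We call $\phi\in\Aut(\tau(G))$ \emph{monomial} if $G^\circ$ is a product of groups $R\in\mathcal L(G)$ such that $\phi$ permutes $R(1),R(2),R(3)$. By \eqref{eq:D}, every automorphism given by a permutation of the coordinates of $\Gamma_\eps(H)$ is monomial. For $\eps=1$ this applies to all elements of $\Sym_3$. For $\eps=-1$ and $H=G$ it shows that every conjugate of $w$ in $\Aut(\tau(G))$ is monomial.

\begin{lemma}\label{lem:fit}
Let $\phi$ be monomial and $e=\phi_{kl}$.
\begin{itemize}
\item[a)] Let $R\in\mathcal L(G)$ and $\nu\in\Sym_3$ with $\phi(R(m))=R(\nu(m))$ for all $m$. Then $e(R)=1$ if $\nu(3-l)=k$, and $e(R)=R$ otherwise.
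\item[b)] Suppose that $e$ is bijective or nilpotent on $A/pA$, for every prime $p$. Then either $e$ is an automorphism of $G$, or $e$ is nilpotent and $e(G^\circ)=1$.
\end{itemize}
\end{lemma}
\begin{proof}
a) The group $i_l(R)$ is the diagonal of $R(l)R(3)$. The map $t_k\phi$ sends $R(m)$ onto $R$ if $\nu(m)=k$, and to $1$ otherwise.

b) By a), we have $G^\circ=E_0E_1$ with $E_i\in\mathcal L(G)$, $e(E_0)=1$, and $e(E_1)=E_1$. Write $G=G_0\rtimes G_1$ with $G_0=\ker e^n$ and $G_1=e^n(G)$ as in (F1); then $G_i\cap G^\circ=E_i$. Let $\Pi$ be the set of primes $p$ for which $e$ is bijective on $A/pA$. The images of $G_1$ and $G_0$ in the nilpotent group $G/G^\circ$ are its Hall $\Pi$- and $\Pi'$-subgroup, respectively. In particular, $G_0\leq O^p(G)$ for all $p\in\Pi$.

The normal subgroup $I=t_k\phi(L_{3-l})$ contains $G_1$. Since $L_{3-l}^\circ=G^\circ(l)G^\circ(3)$, the argument for a) shows that $I^\circ=E_1$. So $G_1/E_1$ is a hypercentral $\Pi$-subgroup of $G/E_1$, and (F3) gives $[G_0,G_1]\leq E_1\cap G_0=1$. Thus $G=G_0\times G_1$ is a coprime decomposition, and one factor is trivial.
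\end{proof}

\section{Existence of AI-automorphisms}\label{sec:AI}

\noindent
Let $G$ be connected and $\Gamma=\tau(G)=\tilde K(H,3)$. By Proposition \ref{prop:top}a) and Lemma \ref{lem:fit}b), each of the six maps $\kappa_j,\kappa_j'$ is an automorphism of $G$ or is nilpotent. We call the identification \emph{diagonal} if all six are nilpotent.

\begin{proposition}\label{prop:nondiag}
If the identification is not diagonal, then $G\cong H$, and $G$ has an AI-automorphism. Moreover, $G$ has an inversion pair $(\alpha,\beta)$ for which one of the following holds.
\begin{itemize}
\item[a)] The map $1+\beta+\beta^2$ is bijective on $A$. The map $\beta$ is zero on $A/3A$, and it is semisimple with at most two eigenvalues on $A/pA$ for every prime $p\geq5$.
\item[b)] The group $G$ is a $p$-group of class at most $2$ with $p\equiv1\bmod3$, and the only eigenvalue of $\beta$ on $A/pA$ is an element $\zeta\in\F_p^\times$ of order $3$.
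\end{itemize}
\end{proposition}
\begin{proof}
Using $w$, we may assume that some $\kappa_j$ is an automorphism. By Proposition \ref{prop:top}b), at least two of them are, say $\kappa_1$ and $\kappa_3$.

We first show that $a_j$ is an isomorphism for $j\in\{1,3\}$. If $x\in A$ and $a_jx=0$, then $s_ji_1x=-i_1x$, so $\kappa_jx=0$. Hence $a_j\colon A\to B$ is bijective. By \eqref{eq:D} and Lemma \ref{lem:fit}a), the map $\kappa_j$ kills $D_{\rm c}$ and every $D_\sigma$ with $\sigma(2)=j$. So $G^\circ$ and $H^\circ$ are the products of the $D_\sigma$ and $\tilde D_\sigma$ with $\sigma(2)=2$, and for these $a_j(D_\sigma)=\tilde D_\sigma$. By (F2), the map $a_j$ is onto. It therefore maps $G\wedge G$ onto $H\wedge H$, and $|G|^2|G\wedge G|=|H|^2|H\wedge H|$ shows that $a_j$ is bijective.

Put $\alpha=a_1^{-1}a_3$ and $\beta=a_1^{-1}a_2$. Then \eqref{eq:pair} follows from $f_1^*+f_2^*+f_3^*=0$. For $j\in\{1,3\}$ we have $f_j(L_2)=H$, so $L_2\tilde L_j=\Gamma$ and $t_2(\tilde L_j)=G$. By Lemma \ref{lem:basic}a,b), we get $t_2(\tilde L_2)\leq Z_2(G)$ and
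\[\tilde L_2\cap\gamma_3(\Gamma)=[\tilde L_2,\Gamma,\Gamma]\leq L_2\cap\gamma_3(\Gamma).\]
Both sides have index $|\gamma_3(H)|=|\gamma_3(G)|$ in $\gamma_3(\Gamma)$, so they are equal. Thus $f_2$ kills $L_2\cap\gamma_3(\Gamma)$, which implies $\beta(G)\leq Z_2(G)$. By Proposition \ref{prop:top}b), this intersection contains $[i_1x,s_3i_1x]$ for all $x\in G$. Applying $f_2$ gives $[a_2x,a_1x]=1$, that is, $[x,\beta x]=1$.

Identify $B$ with $A$ via $a_1$. On $\Gamma^\ab$ we then have $i_1x=(x,\beta x,-x-\beta x)$, and $t_2i_1=0$ shows that $t_2=h(f_2-\beta f_1)$ for some endomorphism $h$ of $A$. For a suitable $3$-cycle $\rho$ we obtain, on $A$,
\begin{equation}\label{eq:rho}
\kappa_3=h(1-\beta^2),\qquad\kappa_1=-h(1+2\beta),\qquad\rho_{21}=h(1+\beta+\beta^2)=-(\rho^2)_{21}.
\end{equation}
In particular, $h$ and $1\pm\beta$ are bijective on $A$, so $(\alpha,\beta)$ is an inversion pair.

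On $V=A/pA$ we have $\kappa_1=\lambda\kappa_3$ with $\lambda\in\F_p^\times$, hence
\begin{equation}\label{eq:quad}
\lambda(\beta^2-1)=1+2\beta\quad\text{on }V.
\end{equation}
Suppose $\beta$ has an eigenvalue $\zeta\in\overline{\F}_p$ on $V$ with $1+\zeta+\zeta^2=0$. Then $\zeta\ne1$, and \eqref{eq:quad} gives $\lambda=\zeta^2$. So $p\equiv1\bmod3$, and \eqref{eq:quad} becomes $(\beta-\zeta)^2=0$. This shows that $\rho_{21}$ is bijective or nilpotent on each $V$. By Lemma \ref{lem:fit}b), the maps $\rho_{21}$ and $(\rho^2)_{21}$ are both automorphisms or both nilpotent.

In the first case, $(\rho_{21})^{-1}(\rho^2)_{21}$ is an AI-automorphism by \eqref{eq:rho}, and we check a). If $p=3$, then cancelling $\beta-1$ in \eqref{eq:quad} shows that $\beta$ is a scalar different from $\pm1$, so $\beta=0$ on $V$. If $p\geq5$, then a double root of the quadratic in \eqref{eq:quad} would be a root of $1+T+T^2$, which is excluded.

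In the second case, $G^\circ=1$, because $\rho_{21}(D_\sigma)=D_\sigma$ for all $\sigma$ by Lemma \ref{lem:fit}a). Being connected, $G$ is a $p$-group, and $(\beta-\zeta)^2=0$ on $V$. Thus $\beta$ is an automorphism, $G=Z_2(G)$, and b) holds. For large $n$, the automorphism $\beta^{p^n}$ has order $3$. It acts on $A$ as a primitive cube root of unity in $\Z_p$, and on $G'$ as the square of that root. So $G'$ has a complement in the Lie ring of $G$, and (F4) provides an AI-automorphism.
\end{proof}

\begin{proposition}\label{prop:diag}
If the identification is diagonal, then $G'=G^\circ$, and $\phi_{11},\phi_{22},\phi_{31},\phi_{32}$ are automorphisms for all $\phi\in\Sym_3$. If $s$ is a transposition, then $s_{11}^{-1}s_{22}$ is an AI-automorphism.
\end{proposition}
\begin{proof}
Proposition \ref{prop:top}c) applies to every prime $p$ dividing $|A|$. So $W(G)=0$, and $\phi$ acts on $(A/pA)^2$ as a block diagonal matrix. The four maps are therefore bijective on $A/pA$, and they are automorphisms by Lemma \ref{lem:fit}b). Finally, $s_{22}=-s_{11}$ on $A$.
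\end{proof}

\begin{theorem}\label{thm:AI}
Let $G$ and $H$ be finite groups. If $\tau(G)\cong\tilde K(H,3)$, then $G$ has an AI-automorphism.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:red}, we may assume that $G$ is perfect or connected. In the first case take the identity. In the second case use Propositions \ref{prop:nondiag} and \ref{prop:diag}.
\end{proof}

The next example shows that the converse of \cite[Corollary 4.4]{DM} is false: a central extension $1\to H_2(G,\Z)\to\tau(G)\to K(G,3)\to1$ can exist without an AI-automorphism.

\begin{example}
For a prime $p\equiv1\bmod3$ let
\[G=\langle x,y,z\mid x^p,\ y^p,\ z^{p^2},\ [x,z],\ [y,z],\ [x,y]=z^p\rangle,\]
of order $p^4$. An AI-automorphism would fix $[x,y]$ and invert $z^p$, so there is none. Let $\zeta\in\Z$ have order $3$ modulo $p^2$, and define $\beta\in\Aut(G)$ by $(x,y,z)\mapsto(x^\zeta,y^\zeta,z^{\zeta^2})$. The assignment
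\[i_1g\mapsto(g,\beta g,\beta^2g),\qquad i_2g\mapsto(\beta g,g,\beta^2g)\]
sends $[i_1g,i_2h]$ to the central element $(c,c,c)$ with $c=[g,h]^\zeta$. Hence it defines a homomorphism $\tau(G)\to K(G,3)$ that kills $H_2(G,\Z)$. This is bijective on abelianisations, hence onto. Comparing orders shows that its kernel is $H_2(G,\Z)$.
\end{example}

\section{Relating isomorphisms with inversion pairs}\label{sec:crit}

\begin{theorem}\label{thm:pair}
Let $G$ be a finite group with Schur cover $\hat G$ and $\hat G/M=G$.
\begin{itemize}
\item[a)] If $\tau(G)\cong\tilde K(G,3)$, then $G$ has an inversion pair.
\item[b)] If $G$ has an inversion pair with $\beta(G)\leq Z_2(\hat G)/M$, then $\tau(G)\cong\tilde K(G,3)$.
\end{itemize}
\end{theorem}

Note that $Z(G)\leq Z_2(\hat G)/M\leq Z_2(G)$, so the two conditions coincide if, for example, $Z_2(G)=Z(G)$. For a), it remains to treat perfect groups and diagonal identifications; this is done in three lemmas. The first is a counting argument in the spirit of Lov\'asz \cite{Lov}.

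\begin{lemma}\label{lem:perfect}
If $G$ is perfect and $\tau(G)\cong\tilde K(G,3)$, then $G$ has a strong AI-automorphism.
\end{lemma}
\begin{proof}
Both groups $\Gamma_\eps(G)=\hat G^3/M_\eps$ have universal central extension $\hat G^3$. So some automorphism of $\hat G^3$ maps $M_{-1}$ to $M_1$.

The indecomposable direct factors $E_i$ of a perfect group $Y$ are unique as subgroups; let $\pi_i\colon Y\to E_i$ be the projections. Fix a group $E$. For $Z\leq Z(Y)$ and $0\ne\chi\in\Hom(Z,Z(E))$, let $n_Z(\chi)$ be the number of pairs $(i,\iota)$ such that $\iota\colon E_i\to E$ is an isomorphism with $\iota\pi_i|_Z=\chi$. Put $n_Z(0)=0$ and
\[N(Z)=\sum\nolimits_{\chi_1+\chi_2+\chi_3=0}n_Z(\chi_1)n_Z(\chi_2)n_Z(\chi_3).\]
This number depends only on the $\Aut(Y)$-orbit of $Z$, so $N(M_1)=N(M_{-1})$.

Write $n=n_M$ for $M\leq Z(\hat G)$. The function $n_{M_\eps}$ has value $n(\chi)$ at $\chi\circ{\rm pr}_k$ for $k=1,2,3$, and vanishes elsewhere. If three nonzero maps of this form have sum zero, then either they use the same coordinate, or they are $\chi\circ{\rm pr}_1$, $\chi\circ{\rm pr}_2$, $\eps\chi\circ{\rm pr}_3$ in some order. Hence $N(M_\eps)=3N(M)+6\sum_\chi n(\chi)^2n(\eps\chi)$, and
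\[0=N(M_1)-N(M_{-1})=3\sum\nolimits_\chi(n(\chi)-n(-\chi))^2(n(\chi)+n(-\chi)).\]
Thus $n(\chi)=n(-\chi)$ for all $E$ and $\chi$. Now $n(\chi)$ is the number of factors of $\hat G$ with $(E_i,\pi_i|_M)\cong(E,\chi)$, times the order of the stabiliser of $\chi$ in $\Aut(E)$; and $\chi$ and $-\chi$ have the same stabiliser. So there are a permutation $i\mapsto i'$ and isomorphisms $\iota_i\colon E_i\to E_{i'}$ with $\iota_i\pi_i=-\pi_{i'}$ on $M$. Their product is an automorphism of $\hat G$ that inverts $M$.
\end{proof}

In the next two lemmas, $G$ is connected and $\Gamma=\tau(G)=\tilde K(G,3)$ is a diagonal identification.

\begin{lemma}\label{lem:odd}
If an odd prime $p$ divides $|A|$, then $G\cong C_{p^e}\times C_{p^e}$ and $p\geq5$.
\end{lemma}
\begin{proof}
Let $s$ be a transposition, $f=t_3s$, and $\delta=s_{32}s_{31}^{-1}$. By Proposition \ref{prop:diag}, we have $f(L_1)=f(L_2)=G$, so $x^{-1}\delta(x)\in f(L_3)\leq Z_2(G)$ for all $x\in G$. Hence $\delta$ is the identity on $\gamma_3(G)=G'$. Moreover, $\delta=-1$ on $V=A/pA$, so $Z_2(G)$ maps onto $V$.

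By Proposition \ref{prop:top}c), there is thus a $p$-element $b\in Z_2(G)$ with $i_1V=b\otimes U$. Lift it to a $p$-element $\hat b$. Then $(\hat b,\hat b^{-1},1)$ and $(\hat b,1,\hat b^{-1})$ are commuting hypercentral $p$-elements of $\tilde K(G,3)$. Their images under $t_1$ generate $G/O^p(G)=A_p$, so by (F3) they are central in $G$. Hence the Sylow $p$-subgroup $Z$ of $Z(G)$ satisfies $Z/(Z\cap G')=A_p$.

The endomorphism $\delta-1$ of $Z$ kills $Z\cap G'$ and induces a bijection of $A_p$. Its image is therefore a central complement to $O^p(G)$. As $G$ is connected, $G\cong A_p$, and Proposition \ref{prop:top}c) completes the proof.
\end{proof}

\begin{lemma}\label{lem:two}
If $A$ is a $2$-group, then $G$ has an inversion pair.
\end{lemma}
\begin{proof}
We have $A=(\Z/2^e)^2$; put $V=A/2A$. By Proposition \ref{prop:top}c), the group $\Sym_3$ acts on $V^2$ by two equal absolutely irreducible diagonal blocks. For a $3$-cycle $\rho$, let $\psi$ be the automorphism of $\tilde K(G,3)$ induced by $\rho_{11}\in\Aut(G)$. On $V^2$ it has order $3$ and commutes with $\Sym_3$, so it acts as a $2\times2$ matrix with scalar entries. The conjugates of $w$ under $\langle\psi\rangle$ therefore induce all three involutions of ${\rm GL}_2(2)$. Let $\phi$ be a conjugate that induces $(x,y)\mapsto(x,x+y)$.

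Since $\phi$ is monomial, Lemma \ref{lem:fit}b) shows that $\phi_{11},\phi_{21},\phi_{32}$ are automorphisms and that $\phi_{31}$ kills $G^\circ=G'$. Put
\[\alpha_0=\phi_{21}\phi_{11}^{-1},\qquad\gamma=\phi_{31}\phi_{11}^{-1},\qquad\delta=\phi_{32}\phi_{11}^{-1}.\]
Then $\gamma=0$ and $\delta=1$ on $V$, and $1+\alpha_0^*=\gamma^*$ by Lemma \ref{lem:basic}c). It follows that $\alpha_0=\gamma-1$ on $A$. As $\Lambda^2A$ is a quotient of $H_2(G,\Z)$, we also get $1+\det(\gamma-1)=\det\gamma$, that is, $\tr(\gamma)=2$. We can therefore represent $\gamma$ on $A$ by $2\gamma_0$, where $\gamma_0$ is an integer matrix of trace $1$. Let $d=4\det\gamma_0$.

For $f=t_3\phi$ we have $f(L_1)=G$. The group $f(L_3)$ contains all $\gamma(x)^{-1}\delta(x)$, so it contains $G'$ and maps onto $A$. Thus $f(L_3)=G$, and $\gamma(G)\leq f(L_2)\leq Z_2(G)$. By \eqref{eq:tau}, the bilinear map $[\gamma x,\delta y]$ on $A$ is alternating, so it equals $c^{\det(x,y)}$ for some $c\in Z(G)$ of order dividing $2^e$. As $\gamma(G)$ is abelian, the matrix of $\gamma$ vanishes modulo the order of $c$. Its trace is $2$, so $c^2=1$. We conclude that $[x,\gamma x]=1$ and $\gamma(x)^2\in Z(G)$ for all $x\in G$.

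Since $d$ is even, $\ell\mapsto(1+d\ell)^2$ is a $2$-adic contraction. So there is $\ell\in\Z$ with $(1+d\ell)^2\equiv\ell\bmod2^e$. Put $k=d\ell$ and
\[\alpha(x)=\alpha_0(x)\gamma(x)^k,\qquad\beta(x)=\gamma(x)^{-1-k}.\]
Here $\alpha$ is an automorphism, as it is a homomorphism that agrees with $\alpha_0$ on $G'$ and on $V$. It remains to verify \eqref{eq:pair}.

Let $\omega\in H^2(G,J)$. For commuting $g,h\in G$, let $\langle g,h\rangle\in J$ be the commutator of their lifts to the extension defined by $\omega$. Suppose $\theta_1,\theta_2$ are endomorphisms with commuting images. Multiplying lifts shows that their pointwise product pulls $\omega$ back to $\theta_1^*\omega+\theta_2^*\omega$ plus the class of the cocycle $\langle\theta_2x,\theta_1y\rangle$. Write $\langle\gamma x,\gamma y\rangle=\det(x,y)z$ with $z\in J$ and $2^ez=0$, and let $\eta$ be the class of this cocycle. By induction, $x\mapsto\gamma(x)^m$ pulls $\omega$ back to $m\gamma^*\omega+\binom m2\eta$ for every $m\in\Z$.

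As $\gamma(x)^2$ is central and $\frac d2=\gamma(1-\gamma_0)$ on $A$, we have
\[\langle\gamma(x)^d,y\rangle=\langle\gamma(x)^2,\gamma((1-\gamma_0)y)\rangle=\det(x,(2-\gamma)y)z.\]
Moreover, $(2-\gamma)\alpha_0=(d-1)+(\gamma-1)$ on $A$. The form $\det(x,(\gamma-1)y)z$ is a coboundary, because it is the polarisation of $x\mapsto\det(x,\gamma_0x)z$. So $\langle\gamma(x)^k,\alpha_0y\rangle$ has class $\ell(d-1)\eta$. Using $\omega+\alpha_0^*\omega=\gamma^*\omega$, we obtain
\[\omega+\alpha^*\omega+\beta^*\omega=\Big(\tbinom k2+\tbinom{-1-k}2+\ell(d-1)\Big)\eta=\big((1+k)^2-\ell\big)\eta=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
a) By Corollary \ref{cor:red}, we may assume that $G$ is perfect or connected. The claim follows from Proposition \ref{prop:nondiag}, Lemmas \ref{lem:perfect}--\ref{lem:two}, and Example \ref{ex:pair}.

b) By \eqref{eq:pair}, applied to the class of $\hat G$, the homomorphism $G\to K(G,3)$, $x\mapsto(x,\beta x,\alpha x)$, has a lift $j_1\colon G\to\tilde K(G,3)$. Put $j_2=s_3j_1$. Then
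\[[j_1x,j_2y]=\big([\hat x,\widehat{\beta y}],\,[\widehat{\beta x},\hat y],\,[\widehat{\alpha x},\widehat{\alpha y}]\big).\]
The first two entries are central in $\hat G$ and depend only on the classes of $x$ and $y$ in $G^\ab$. For $x=y$ the triple is $(m,m^{-1},1)$ with $m\in M$, which is trivial in $\tilde K(G,3)$. Thus $j_1$ and $j_2$ satisfy \eqref{eq:tau} and define a homomorphism $\theta\colon\tau(G)\to\tilde K(G,3)$.

On abelianisations, $\theta$ has matrix $\left(\begin{smallmatrix}1&\beta\\\beta&1\end{smallmatrix}\right)$. This is invertible because $1-\beta$ and $1+\beta=-\alpha$ are. Modulo $Z_2(G)^3$, the image of $\theta$ contains $(x,1,\alpha x)$, $(1,x,\alpha x)$, and $(1,1,c)$ for all $x\in G$ and $c\in G'$. So it supplements the hypercentre of $\tilde K(G,3)$, and hence has the same nilpotent residual as $\tilde K(G,3)$. By (F2), the map $\theta$ is onto. It is an isomorphism since the orders agree.
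\end{proof}

\section{Some classifications}\label{sec:class}

\begin{theorem}\label{thm:class}
Let $G$ be a finite group such that $|Z(G)|$ or $|G/G'|$ is odd. Then $\tau(G)\cong\tilde K(G,3)$ if and only if $G=G_0\times C\times Q$, where
\begin{itemize}
\item[a)] $G_0$ has a strong AI-automorphism,
\item[b)] $C$ is cyclic of order prime to $3$,
\item[c)] $Q$ has an AI-automorphism and a Schur cover of nilpotency class at most $2$, and every prime divisor of $|Q|$ is congruent to $1$ modulo $3$ and does not divide $|G_0^\ab||C|$.
\end{itemize}
Such a decomposition implies $\tau(G)\cong\tilde K(G,3)$ also without the parity assumption.
\end{theorem}
\begin{proof}
Suppose there is such a decomposition. Example \ref{ex:pair} and Theorem \ref{thm:pair}b) deal with $G_0\times C$, so we may assume that $G=Q$ is a $p$-group. Let $\zeta\in\Z_p^\times$ have order $3$, and let $\beta=\zeta\oplus\zeta^2$ as in (F4). Then $\beta$ acts as $\zeta$ on $Q^\ab$ and as $\zeta^2$ on $H_2(Q,\Z)\leq\hat Q'\cong\Lambda^2Q^\ab$. So $\beta^*-1$ is bijective on $H^2(Q,J)$, and $\beta^3=1$ gives $1+\beta^*+(\beta^2)^*=0$. Theorem \ref{thm:pair}b) applies to the pair $(\beta^2,\beta)$.

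For the converse, Corollary \ref{cor:red} and Lemma \ref{lem:perfect} allow us to assume that $G$ is connected. For any inversion pair, the prime divisors of $|\beta(G)|$ divide both $|G^\ab|$ and $|Z(G)|$, so $|\beta(G)|$ is odd. This settles the diagonal case: the group in Lemma \ref{lem:odd} has the required form, and $\beta$ is trivial in Lemma \ref{lem:two}. So let $(\alpha,\beta)$ be as in Proposition \ref{prop:nondiag}.

If $X$ is a direct factor of $G$, then \eqref{eq:pair} also holds for the endomorphisms of $X$ obtained from $\alpha$ and $\beta$ by restriction and projection. Suppose $X$ has class at most $2$. Then the triple commutator in a central extension of $X$ with kernel $J$ is a trilinear map from $X^\ab$ to $J$, which depends naturally and additively on the class of the extension. Hence it satisfies
\begin{equation}\label{eq:cubic}
[x,y,z]+[\alpha x,\alpha y,\alpha z]+[\beta x,\beta y,\beta z]=0.
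\end{equation}
In case b) of Proposition \ref{prop:nondiag}, the only eigenvalue of $1+\alpha^{\otimes3}+\beta^{\otimes3}$ modulo $p$ is $3$. So $\gamma_3(\hat G)=1$ by \eqref{eq:cubic}, and we take $Q=G$.

Now consider case a). Polarising $[x,\beta x]=1$ gives $[x,\beta y]=[\beta x,y]$. Thus (F1) yields a direct decomposition $G=G_0\times\beta^n(G)$ with $G_0=\ker\beta^n$. By (F2), the endomorphism $\alpha_0$ of $G_0$ obtained from $\alpha$ is an automorphism. On $H^2(G_0,J)$ we have $-\alpha_0^*=1+\beta^*$, where $(\beta^*)^n=0$ and $\beta^*$ is annihilated by the odd number $|\beta(G)|$. So an odd power of $\alpha_0$ is a strong AI-automorphism of $G_0$.

Let $P\ne1$ be a Sylow $p$-subgroup of $\beta^n(G)$; then $p\geq5$. The AI-automorphism of $G$ yields one of the direct factor $P$. By (F4), the Lie algebra $P/pP$ has the form $\mathfrak p=\mathfrak p_1\oplus\mathfrak p_2$, with $\mathfrak p_1=P^\ab\otimes\F_p$ and $\mathfrak p_2=P'\otimes\F_p$. Let $\mathfrak p_3$ be the quotient of $\mathfrak p_2\otimes\mathfrak p_1$ by the Jacobi relations, as in \cite{BE}. Under the Lazard correspondence \cite{Khu}, the Lie algebra $\mathfrak p\oplus\mathfrak p_3$ gives a central extension of $P/P^p$, and hence of $P$. So \eqref{eq:cubic} holds in $\mathfrak p_3$.

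Extend scalars to $\overline{\F}_p$ and choose a basis of $\mathfrak p_1$ consisting of eigenvectors of $\beta$. Suppose two basis vectors $x,y$ have the same eigenvalue $\nu$; note that $\nu\ne0,-1$. By \eqref{eq:pair}, the kernel of $\Lambda^2\mathfrak p_1\to\mathfrak p_2$ is annihilated by the diagonal operator $1+\Lambda^2\alpha+\Lambda^2\beta$. This operator multiplies $x\wedge y$ by $2(1+\nu+\nu^2)\ne0$, so no element of the kernel involves $x\wedge y$. Killing the other basis vectors therefore maps $\mathfrak p$ onto the free Lie algebra of class $2$ on $x,y$. It follows that $[x,y,x]\ne0$ in $\mathfrak p_3$. But \eqref{eq:cubic} gives $-3\nu(1+\nu)[x,y,x]=0$, a contradiction.

So the eigenvalues of $\beta$ on $\mathfrak p_1$ are simple, and there are at most two. If there is one, then $P$ is cyclic. If there are two, then $[x,\beta y]=[\beta x,y]$ shows that $P$ is abelian of rank $2$. In that case $0$ is not an eigenvalue of $\beta$ on $A/pA$, so $p$ does not divide $|G_0^\ab|$, and we can move one cyclic factor of $P$ into $G_0$. The remaining cyclic factors make up $C$.
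\end{proof}

In particular, the sufficient condition of \cite[Theorem 5.1]{DM} is necessary whenever $|Z(G)|$ or $|G/G'|$ is odd and $G$ has no nontrivial nilpotent direct factor. This includes all perfect groups and all groups with trivial centre.

We end with the two families left incomplete in \cite{DM}. Abelian groups are treated in \cite[Propositions 5.10 and 5.12]{DM} for rank at most $2$, for $3$-groups, and for the groups $C_{2^m}\times C_2^r$.

\begin{corollary}
An abelian group $G$ satisfies $\tau(G)\cong\tilde K(G,3)$ if and only if it has no subgroup isomorphic to $C_3^2$, to $C_4^3$, or to $C_p^3$ for an odd prime $p\equiv2\bmod3$.
\end{corollary}
\begin{proof}
By Corollary \ref{cor:red}, we may assume that $G$ is a $p$-group. Inversion acts trivially on $H_2(G,\Z)=\Lambda^2G$, so an abelian group of odd order has a strong AI-automorphism if and only if it is cyclic. For odd $p$ the claim now follows from Theorem \ref{thm:class}.

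Let $p=2$. If $G$ has no subgroup $C_4^3$, then $G=G_0\times C$ with $C$ cyclic and $G_0=C_{2^m}\times C_2^r$. The group $G_0$ has a strong AI-automorphism by the proof of \cite[Proposition 5.10]{DM}, so the last assertion of Theorem \ref{thm:class} applies.

Now suppose that a basis of $G$ contains elements $x_1,x_2,x_3$ of order at least $4$, and that $(\alpha,\beta)$ is an inversion pair. On $\Lambda^2G$, equation \eqref{eq:pair} reads
\[2\,x\wedge y+\beta x\wedge y+x\wedge\beta y+2\,\beta x\wedge\beta y=0.\]
Modulo $2$ this implies $x\wedge\beta x\wedge y=0$ for all $x,y$. So $\beta$ is a scalar on $G/2G$, and this scalar is $0$ because $1-\beta$ is bijective. Let $\beta_i$ be the coefficient of $x_i$ in $\beta x_i$; it is even. Taking $(x,y)=(x_i,x_j)$ gives $2+\beta_i+\beta_j\equiv0\bmod4$ for $1\leq i<j\leq3$. Adding the three congruences yields $6\equiv0\bmod4$. So there is no inversion pair, and Theorem \ref{thm:pair}a) completes the proof.
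\end{proof}

\begin{corollary}
Let $G$ be an extra-special $p$-group with $p$ odd. Then $\tau(G)\cong\tilde K(G,3)$ if and only if $G$ has exponent $p$, and $|G|=p^3$ or $p\equiv1\bmod3$.
\end{corollary}
\begin{proof}
We use \cite[Proposition 5.5]{DM} and its proof. If $\exp(G)=p^2$, then $G$ has no AI-automorphism, and Theorem \ref{thm:AI} applies. If $\exp(G)=p$ and $|G|=p^3$, then $G$ has a strong AI-automorphism. If $\exp(G)=p$ and $|G|\geq p^5$, then $G$ has a Schur cover of class $2$ and an AI-automorphism, but no strong one. As $G$ is directly indecomposable and not cyclic, Theorem \ref{thm:class} gives the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bir} G. Birkhoff, \emph{Lattice theory}, 3rd ed., Amer. Math. Soc. Colloq. Publ. 25, 1967.

\bibitem{BE} N. Blackburn and L. Evens, Schur multipliers of $p$-groups, \emph{J. Reine Angew. Math.} 309 (1979), 100--113.

\bibitem{BJR} R. Brown, D. L. Johnson, and E. F. Robertson, Some computations of non-abelian tensor products of groups, \emph{J. Algebra} 111 (1987), 177--202.

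\bibitem{BL87} R. Brown and J.-L. Loday, Van Kampen theorems for diagrams of spaces, \emph{Topology} 26 (1987), 311--335.

\bibitem{DM} H. Dietrich and P. Moravec, On two group functors extending Schur multipliers, arXiv:1901.03070.

\bibitem{Khu} E. I. Khukhro, \emph{$p$-Automorphisms of finite $p$-groups}, London Math. Soc. Lecture Note Ser. 246, Cambridge University Press, 1998.

\bibitem{Lie08} C. Liedtke, Natural central extensions of groups, \emph{Groups Geom. Dyn.} 2 (2008), 245--261.

\bibitem{Lie10} C. Liedtke, Fundamental groups of Galois closures of generic projections, \emph{Trans. Amer. Math. Soc.} 362 (2010), 2167--2188.

\bibitem{Lov} L. Lov\'asz, Operations with structures, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 321--328.

\bibitem{Rob82} D. J. S. Robinson, \emph{A course in the theory of groups}, Springer, 1982.

\bibitem{Roc91} N. R. Rocco, On a construction related to the non-abelian tensor square of a group, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 63--79.

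\end{thebibliography}

\end{document}
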